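\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}

\title{A long cycle or many disjoint cycles in digraphs of given girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The revised form of Thomass\'e's conjecture asks for a directed path of length $\lceil g/2\rceil d$ in every digraph with minimum out-degree $d$ and girth $g$. We prove that every such digraph has either a directed \emph{cycle} of length $(1-o(1))\lceil g/2\rceil d$ or $e^{\Omega(\sqrt d)}$ vertex-disjoint directed cycles. Here $d\to\infty$, and the estimates are uniform in $g$. The factor $\lceil g/2\rceil$ is optimal for every $g$, and the second outcome cannot be omitted. We also find a cycle of this length under a weak bound on the in-degrees: for fixed $g$, maximum in-degree $e^{o(d)}$ suffices. For almost-regular digraphs of girth at most $e^{o(d/\log d)}$, this replaces the path of length $\Omega(gd/\log d)$ found by Cheng and Keevash with a cycle of length $(1-o(1))\lceil g/2\rceil d$.
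\end{abstract}

\section{Introduction}

As a strengthening of the Caccetta--H\"aggkvist conjecture, Thomass\'e proposed that minimum out-degree $d$ and girth $g$ should force a directed path of length $(g-1)d$ (see \cite{Sul}). This fails for even $g\ge4$ by Bai and Manoussakis \cite{BM}, and for all $g\ge4$ by Cheng and Keevash \cite{CK}. The longest paths in their examples have length about $\lceil g/2\rceil d$. The case $g=3$ is true: after partial results in \cite{CK,RXY}, it was recently proved by Brukhman \cite{Bru} and by Cheng and Folz \cite{CF}. The latter paper suggests that the known examples determine the answer for every girth.

\begin{conjecture}[Cheng and Folz]\label{conj}
Every digraph with minimum out-degree at least $d$ and girth $g\ge3$ has a directed path of length $\lceil g/2\rceil d$.
\end{conjecture}

The results just cited do not give a general bound with a coefficient of $d$ above $2$, however large the girth. Cheng and Keevash conjectured that the right order is $gd$, and raised the question even for regular digraphs. They obtained a path of length $\Omega_C(gd/\log d)$ in \emph{$(C,d)$-regular} digraphs, those with all out-degrees at least $d$ and all in-degrees at most $Cd$.

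Our main result attains the bound of Conjecture \ref{conj} asymptotically, and by a cycle, unless the digraph has a very large number of disjoint cycles. It places no restriction on the girth or the in-degrees.

\begin{theorem}\label{main}
For every $\eps>0$ there are $c>0$ and $d_0$ such that the following holds for all $d\ge d_0$ and $g\ge2$. Every digraph with minimum out-degree at least $d$ and girth at least $g$ contains a directed cycle of length at least $(1-\eps)\lceil g/2\rceil d$, or at least $\exp\big(c\max\{\sqrt d,\,d/g\}\big)$ vertex-disjoint directed cycles.
\end{theorem}

In particular, the long cycle exists whenever there are fewer than $ge^{c\sqrt d}$ vertices. It also exists, whatever the order, when the in-degrees are not too large.

\begin{theorem}\label{indeg}
For every $\eps>0$ there is $c>0$ with the following property. Let $D$ have minimum out-degree at least $d\ge2$, girth at least $g\ge 2$ and maximum in-degree $\Delta$, where
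\[
\min\{g,\log\Delta\}\cdot\log(g\Delta)\le cd .
\]
Then $D$ has a directed cycle of length at least $(1-\eps)\lceil g/2\rceil d$. Moreover, every vertex is the start of a directed path of at least this length.
\end{theorem}

For example, an oriented graph with minimum out-degree $d$ and in-degrees $e^{o(d)}$ has a cycle of length $(2-o(1))d$. If the in-degrees are polynomial in $d$, as in $(C,d)$-regular digraphs, then Theorem \ref{indeg} covers all $g\le e^{o(d/\log d)}$.

The factor $\lceil g/2\rceil$ cannot be increased in either theorem, even if we only ask for a path.

\begin{proposition}\label{sharp}
Let $g\ge2$ and let $C$ be a positive divisor of $d$. There is a $(C,d)$-regular digraph of girth $g$ with at most $d$ disjoint cycles, in which every path has length less than $\lceil g/2\rceil\big((1+1/C)d+1\big)$.
\end{proposition}

On the other hand, out-degree and girth alone force no cycle beyond the trivial bound $d+g-1$. Thus for fixed $g\ge3$ the exponential thresholds in both theorems are correct up to a factor $O(\log d)$ in the exponent.

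\begin{proposition}\label{tree}
For all $d,g\ge2$ there is a digraph with all out-degrees $d$, girth $g$ and at most $gd^d$ vertices, in which every cycle has length at most $d+g-1$.
\end{proposition}

We do not prove Conjecture \ref{conj} itself; Section \ref{sec:remarks} describes what is left.

The proofs build a path in pieces, putting a high price on the vertices whose use would further deplete an already depleted out-neighbourhood. Such prices were used by Bang-Jensen, Wang and Wang \cite{BWW} and by Ai and Yi \cite{AY} to select disjoint cycles for the Bermond--Thomassen conjecture. In that problem each cheap cycle can be chosen anywhere. Our pieces must be joined to one another, and a connecting path may cost as much as the cycle that it leads to. The main new ingredient is Lemma \ref{cheapsub}, which removes this difficulty. For any prices, it gives a spanning subgraph of linear out-degree in which \emph{every} long path is essentially as cheap as the cycle we can guarantee. A crude method of finding paths in that subgraph then gives the optimal constant.

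\subsection{Notation}

Digraphs are finite and nonempty, with no loops or parallel arcs; cycles of length two are allowed. Paths, walks and cycles are directed, and disjoint means vertex-disjoint. We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhoods of $v$. The minimum out-degree, the maximum in-degree and the maximum number of disjoint cycles are denoted by $\delta^+(D)$, $\Delta^-(D)$ and $\nu(D)$. Logarithms are natural.

Let $k$ be a positive integer. A digraph is \emph{$k$-weighted} if each arc $uv$ has a positive integer length $w(uv)$ and each cycle has total length at least $2k-1$. In such a digraph the length of a path or cycle $Q$ means its total length $w(Q)$. A digraph of girth at least $g$, with all lengths $1$, is $\lceil g/2\rceil$-weighted.

A \emph{price function} is a map $z$ from the vertices to $[0,\infty)$. For a vertex set $X$ we put $z(X)=\sum_{v\in X}z(v)$. For a path or cycle $Q$, we let $z(Q)$ be the sum of the prices of the heads of its arcs. Thus the first vertex of a path is not charged.

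\section{Constructions}

The first construction modifies the lifts of complete digraphs in \cite{BM,CK}, which are the case $C=d$.

\begin{proof}[Proof of Proposition \ref{sharp}]
Take disjoint sets $H_0,\dots,H_C$ of size $d/C$, with union $H$. Put $k=\lceil g/2\rceil$, $k_0=\lfloor g/2\rfloor$ and $k_1=\dots=k_C=k$. For each $i$, let $L_{i,0}=H_i$ and $L_{i,k_i}=H\setminus H_i$, and let $L_{i,1},\dots,L_{i,k_i-1}$ be new sets of $d$ vertices each. Include all arcs from $L_{i,j-1}$ to $L_{i,j}$ for $1\le j\le k_i$.

All out-degrees equal $d$, and all in-degrees are at most $Cd$. Every cycle meets at least two of the sets $H_i$. Hence the girth is $k_0+k_1=g$, and there are at most $|H|/2\le d$ disjoint cycles. Any $k$ consecutive vertices of a path include a vertex of $H$, so the path has length less than $k(|H|+1)$.
\end{proof}

The second construction is a tree with backward arcs, of a familiar kind (compare \cite{DMMS}).

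\begin{proof}[Proof of Proposition \ref{tree}]
Take the complete $d$-ary out-tree with levels $0,\dots,d-1$. For each leaf $x$ add $g-1$ new layers of $d$ vertices. Join $x$ to the whole first layer, each layer to the whole next layer, and each vertex of the last layer to the $d$ vertices of the tree path from the root to $x$. All out-degrees are $d$, and the order is at most $2d^{d-1}+(g-1)d^d\le gd^d$.

Every cycle meets the tree. Follow a cycle from a tree vertex $v$ of smallest level on it. It descends to a leaf $x$, crosses the layers of $x$, and returns to the tree path from $v$ to $x$. It has already used all of that path, so it must return to $v$. The cycle lengths are therefore $g,\dots,d+g-1$.
\end{proof}

\section{The key lemma}

We deduce both theorems from the following statement about weighted digraphs.

\begin{lemma}\label{key}
For every $\eps>0$ there is $c>0$ with the following property. Let $D$ be a $k$-weighted digraph with $\delta^+(D)\ge d\ge2$, and put $\Delta=\Delta^-(D)$ and $N=\min\{|V(D)|,kd\Delta\}$. If
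\begin{equation}\label{hyp}
\min\{k,\log\Delta\}\cdot\log N\le cd,
\end{equation}
then every vertex is the start of a path of length at least $(1-\eps)kd$.
\end{lemma}

Note that $d\le\Delta\le N$ and $N\ge3$. In particular \eqref{hyp} implies $\log N\le2cd$.

We need a standard partitioning lemma, similar to the one in \cite{CK}. For Chernoff's inequality and the Local Lemma, see \cite{AS}.

\begin{lemma}\label{part}
Let $\Delta\ge2$, $s>0$ and $0<\gamma<1$. Let $(F_i)$ be a finite family of sets with $s\le|F_i|\le\Delta$, such that each element lies in $F_i$ for at most $2\Delta$ indices $i$. For any positive integer $t\le\gamma^2s/(24\log\Delta)$, the elements can be coloured with $t$ colours so that each $F_i$ has between $(1-\gamma)|F_i|/t$ and $(1+\gamma)|F_i|/t$ elements of each colour.
\end{lemma}

\begin{proof}
Colour uniformly at random. By Chernoff's inequality, a given $F_i$ fails with probability at most $2te^{-\gamma^2s/3t}\le2\Delta^{-7}$, using $t\le\Delta$. Each $F_i$ meets at most $2\Delta^2$ members of the family, including itself. As $4e\Delta^{-5}<1$, the Local Lemma applies.
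\end{proof}

Since Lemma \ref{key} lets us prescribe the first vertex, it also yields a cycle. The cyclic use of colour classes below is as in Alon and Linial \cite{AL}.

\begin{lemma}\label{cycle}
For every $\eps>0$ there is $c>0$ such that every $D$ satisfying the hypotheses of Lemma \ref{key} with this $c$ has a cycle of length at least $(1-\eps)kd$.
\end{lemma}

\begin{proof}
We may assume $\eps<1/3$, and it is enough to obtain length $(1-3\eps)kd$. Put $t=\lceil1/\eps\rceil$. Let $c_1$ be the constant given by Lemma \ref{key} for $\eps$, and let $c=\min\{c_1/(2t),\,\eps^2/(48t)\}$.

Delete arcs so that all out-degrees equal $d$. As $\log\Delta\le2cd$, we can apply Lemma \ref{part} to the out-neighbourhoods with $\gamma=\eps$. We get a partition $(V_j)_{j\in\mathbb Z/t\mathbb Z}$ in which every vertex has at least $d'=\lceil(1-\eps)d/t\rceil$ out-neighbours in every part. Here $d'\ge d/(2t)\ge2$, since $d\ge1/(2c)$. Each $D[V_j]$ therefore satisfies \eqref{hyp} with $d'$ and $c_1$ in place of $d$ and $c$. By Lemma \ref{key}, every vertex $v$ starts a path $P_v$ of length at least $(1-\eps)kd'$ within its own part.

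Form an infinite walk by following some $P_v$, stepping to a vertex $v'$ of the next part, following $P_{v'}$, and so on. Stop at the first repeated vertex. The portion between its two occurrences is a cycle. These occurrences lie in the same part but on different terms of our sequence of paths, so at least $t-1$ whole paths lie between them. The cycle thus has length at least $(t-1)(1-\eps)kd'\ge(1-\eps)^3kd\ge(1-3\eps)kd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indeg}]
Give every arc length $1$ and put $k=\lceil g/2\rceil$. Then $k\le g$ and $\log N\le\log(kd\Delta)\le2\log(g\Delta)$. The result follows from Lemmas \ref{key} and \ref{cycle}.
\end{proof}

For Theorem \ref{main} we use the contraction argument of Thomassen \cite{Tho} and Alon \cite{Alon}, keeping a record of lengths.

\begin{proof}[Proof of Theorem \ref{main}]
Let $D$ be the given digraph and put $k=\lceil g/2\rceil$. Delete arcs so that all out-degrees equal $d$, and give each arc length $1$. Apply the following operations for as long as possible.
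\begin{itemize}
\item Delete a vertex with no in-neighbour.
\item Choose an arc $uv$ such that $vu$ is not an arc and $u,v$ have no common in-neighbour. Delete $u$, and replace each arc $xu$ by an arc $xv$ of length $w(xu)+w(uv)$.
\end{itemize}
Neither operation creates a loop or parallel arcs, or changes the out-degree of a remaining vertex. In the second operation all new arcs enter $v$, so a family of disjoint cycles uses at most one of them. Reinserting $u$ gives disjoint cycles of the same lengths in the previous digraph. Hence the final digraph $D'$ is $k$-weighted, $\nu(D')\le\nu(D)$, and each cycle length of $D'$ occurs in $D$.

For each vertex $v$ of $D'$, the set $X_v=N^-(v)\cup\{v\}$ spans a cycle. This is clear if $v$ is on a cycle with two arcs. Otherwise $N^-(v)$ is nonempty, and each of its vertices has an in-neighbour in $N^-(v)$, as no operation is available.

Let $n=|V(D')|$. Define an undirected graph on $V(D')$ by joining distinct $v,v'$ when $X_v\cap X_{v'}\ne\emptyset$. Each vertex lies in exactly $d+1$ of the sets $X_v$, so this graph has at most $n\binom{d+1}2$ edges. By Tur\'an's theorem it has an independent set of size at least $n/(d^2+d+1)$. An independent set gives disjoint cycles, so
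\[
n\le(d^2+d+1)\,\nu(D).
\]

Let $c_0$ be the constant of Lemma \ref{cycle}, and put $c=\min\{c_0,1\}/2$ and $m=\max\{\sqrt d,d/g\}$. Suppose that $\nu(D)<e^{cm}$. If $d_0$ is large then $\log n\le2cm$. For $D'$, the left side of \eqref{hyp} is at most $\min\{k,\log n\}\log n$. This is at most $4c^2d$ if $m=\sqrt d$, and at most $2cd$ if $m=d/g$. In both cases it is at most $c_0d$, and Lemma \ref{cycle} gives the required cycle.
\end{proof}

\section{Cheap cycles and cheap subgraphs}

We begin with a bound on integer weightings that meet every cycle heavily. Its proof adapts the ball argument of Bang-Jensen, Wang and Wang \cite{BWW}, in the pairwise form used by Ai and Yi \cite[Section 4]{AY}. Integrality is what gives $\lceil g/2\rceil$ rather than $g/2$.

\begin{lemma}\label{integer}
Let $k$ be a positive integer, and let $G$ be a digraph with vertex set $V$. Suppose that $y:V\to\mathbb Z_{\ge0}$ satisfies $y(C)\ge2k-1$ for every cycle $C$. Then $y(V)\ge k\,\delta^+(G)$.
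\end{lemma}

\begin{proof}
Let $G$ be a counterexample of smallest order and put $s=\delta^+(G)$, so that $s\ge1$ and $y(V)<ks$. Deleting one vertex lowers the minimum out-degree by at most one, so minimality gives $y(v)\le k-1$ for all $v$.

Let $a(u,v)$ be the least weight of a path from $u$ to $v$, where we sum $y$ over all vertices of the path except the last. Thus $a(u,u)=0$, and $a(u,v)=\infty$ if there is no path. Every closed walk with at least one arc contains a cycle, so
\begin{equation}\label{far}
\max\{a(u,v),a(v,u)\}\ge k\qquad\text{whenever }u\ne v .
\end{equation}
For a vertex $u$ and an integer $i$ with $y(u)\le i\le k-1$, partition $V$ into
\begin{align*}
B&=\{v:a(u,v)+y(v)\le i\},\\
S&=\{v:a(u,v)\le i<a(u,v)+y(v)\},\\
F&=\{v:a(u,v)>i\},
\end{align*}
and put
\[
\sigma(u,i)=\sum_{v\in S}(k-y(v))-\sum_{v\in F}y(v).
\]
We have $u\in B$, and there is no arc from $B$ to $F$. If $B=V$ then $\sigma(u,i)=0$. Otherwise minimality gives $y(B)\ge k(s-|S|)$, and so $\sigma(u,i)=k|S|+y(B)-y(V)>0$.

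Consider
\[
\Sigma=\sum_{u\in V}y(u)\sum_{i=y(u)}^{k-1}\sigma(u,i).
\]
As $G$ has a cycle and $y\le k-1$, there are two vertices of positive weight. By \eqref{far}, for one of them the set $F$ is nonempty for every $i$. Hence $\Sigma>0$.

Now group the terms of $\Sigma$ by unordered pairs of distinct vertices. Name a pair $u,v$ so that $a(v,u)\ge k$. When the centre is $v$, the vertex $u$ lies in $F$ for all $k-y(v)$ values of $i$, and contributes $-y(v)(k-y(v))y(u)$. When the centre is $u$, the vertex $v$ lies in $S$ for at most $y(v)$ values of $i$, and contributes at most $y(u)y(v)(k-y(v))$. Thus $\Sigma\le0$, a contradiction.
\end{proof}

Rounding extends this to real prices.

\begin{lemma}\label{cheapcyc}
Let $G$ be a $k$-weighted digraph with vertex set $V$ and $\delta^+(G)\ge s>0$. For any price function $z$, some cycle $C$ satisfies $z(C)/w(C)\le z(V)/(ks)$.
\end{lemma}

\begin{proof}
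Let $\mu$ be the minimum of $z(C)/w(C)$ over all cycles. We may assume $\mu>0$. Put $x=z/\mu$. The arc weights $x(v)-w(uv)$ give no negative cycle, so there is $\psi:V\to\mathbb R$ with $\psi(v)\le\psi(u)+x(v)-w(uv)$ for every arc $uv$. Choose $\theta\in[0,1)$ uniformly at random and define
\[
y(v)=\lfloor\psi(v)+\theta\rfloor-\lfloor\psi(v)-x(v)+\theta\rfloor .
\]
This is a nonnegative integer with expectation $x(v)$. As lengths are integers, every arc $uv$ satisfies
\[
y(v)\ge\lfloor\psi(v)+\theta\rfloor-\lfloor\psi(u)+\theta\rfloor+w(uv).
\]
Summing around any cycle $C$ gives $y(C)\ge w(C)\ge2k-1$. By Lemma \ref{integer}, we always have $y(V)\ge ks$. Taking expectations gives $z(V)/\mu\ge ks$.
\end{proof}

Next we pass from one cheap cycle to a subgraph in which all paths are cheap. Think of a game in which a player walks through the digraph, while an opponent may forbid a small fraction of the arcs at each vertex. The function $\phi$ below is a potential for this game, of the kind used for mean-payoff games \cite{GKK}. The proof also uses a standard ball-growing step, as in \cite{Sey}.

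\begin{lemma}\label{cheapsub}
Let $0<\eps<1/6$. Let $G$ be a $k$-weighted digraph with vertex set $V$ and $\delta^+(G)\ge r\ge1$, and let $z$ be a price function with $z(V)\le r$. Then $G$ has a spanning subgraph $H$ with all out-degrees $\lceil\eps r\rceil$, in which every path $Q$ satisfies
\[
z(Q)\le(1+3\eps)\frac{w(Q)}k+\frac1\eps .
\]
\end{lemma}

\begin{proof}
Put $R=1/\eps$ and $h=\lceil\eps r\rceil$. Define the \emph{cost} of an arc by
\[
\kappa(uv)=z(v)-(1+3\eps)w(uv)/k,
\]
and the cost of a walk as the sum over its arcs. We must find $H$ in which every path has cost at most $R$.

\begin{claim}\label{walk}
Let $G'$ be a spanning subgraph of $G$ with $\delta^+(G')\ge(1-\eps)r$. Every vertex $u$ starts an infinite walk in $G'$ whose initial segments all have cost at most $R$, with these costs tending to $-\infty$.
\end{claim}

\begin{proof}
Let $p(v)$ be the least price of a path from $u$ to $v$ in $G'$, and for $\rho\ge 0$ let $B_\rho=\{v:p(v)\le\rho\}$. If $v\notin B_\rho$ has an in-neighbour in $B_\rho$ in $G'$, then $p(v)-z(v)\le\rho<p(v)$. For $\rho$ uniform in $[0,R]$, the expected number of such vertices is therefore at most $z(V)/R\le\eps r$. Fix $\rho\le R$ for which there are at most $\eps r$ of them. Then $\delta^+(G'[B_\rho])\ge(1-2\eps)r$.

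By Lemma \ref{cheapcyc}, $G'[B_\rho]$ has a cycle $C$ with
\[
\frac{z(C)}{w(C)}\le\frac1{(1-2\eps)k}<\frac{1+3\eps}k ,
\]
so $C$ has negative cost. Walk repeatedly around $C$ from any vertex, and let $v$ be a vertex at which the accumulated cost attains its maximum. If we start from $v$ instead, the accumulated cost is never positive. The required walk follows a path of price at most $R$ from $u$ to $v$, and then goes around $C$ forever.
\end{proof}

For $\phi:V\to[0,R+1]$ and $u\in V$, list the arcs $uv$ in nondecreasing order of $\kappa(uv)+\phi(v)$, and let $q_\phi(u)$ be the $h$th value. The map
\[
\phi\longmapsto\min\{R+1,\max\{0,q_\phi\}\}
\]
is a continuous map from the cube $[0,R+1]^V$ to itself. By Brouwer's theorem it has a fixed point, which we call $\phi$. Let $H$ consist of the first $h$ arcs in the list of each vertex. Let $G'$ consist of all but the first $h-1$ arcs in each list, so that $\delta^+(G')\ge(1-\eps)r$.

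We show that $\phi\le R$. If $uv$ is an arc of $G'$ and $\phi(u)>0$, then
\begin{equation}\label{step}
\phi(u)\le q_\phi(u)\le\kappa(uv)+\phi(v).
\end{equation}
Fix a vertex $u$ and take the walk given by Claim \ref{walk}. If $\phi$ were positive all along it, then summing \eqref{step} would contradict the boundedness of $\phi$, as the costs tend to $-\infty$. So $\phi$ vanishes somewhere on the walk. Summing \eqref{step} up to the first such vertex gives $\phi(u)\le R$.

It follows that the truncation at $R+1$ has no effect, so $q_\phi\le\phi$. Every arc $uv$ of $H$ therefore satisfies $\kappa(uv)\le\phi(u)-\phi(v)$. Summing along a path of $H$ shows that its cost is at most $R$.
\end{proof}

\section{Proof of the key lemma}

We may assume $\eps\le1/100$, and it is enough to obtain length $(1-9\eps)kd$. Put
\[
L=\lceil\eps^{-2}\rceil,\qquad K=\frac{600(L+1)}{\eps^2},\qquad c=\frac{\eps^3}{4K},\qquad U=K\min\{k,\log\Delta\}.
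\]
Then \eqref{hyp} reads
\begin{equation}\label{U}
U\log N\le\eps^3d/4 .
\end{equation}
In particular $1\le U\le d$. Delete arcs so that all out-degrees equal $d$, keeping the original values of $\Delta$ and $N$.

For a path $P$, let $a_P(v)=|N^+(v)\cap V(P)|$, and let $r(P)=d-\max_va_P(v)$. Thus every vertex has at least $r(P)$ out-neighbours outside $P$. The next claim provides the pieces by which we extend $P$.

\begin{claim}\label{piece}
Let $P$ be a path ending at $x$ with $r=r(P)\ge\eps d$. Let $z$ be a price function on $V(D)\setminus V(P)$ of total price at most $r$. Then there is a path $Q$ starting at $x$, and otherwise disjoint from $P$, such that
\begin{enumerate}
\item[(i)] $w(Q)\ge Lk$;
\item[(ii)] $z(Q)\le(1+4\eps)w(Q)/k$;
\item[(iii)] every vertex of $D$ has at most $U$ out-neighbours in $V(Q)\setminus\{x\}$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $G$ be obtained from $D$ by deleting $V(P)\setminus\{x\}$ and all arcs entering $x$, and put $z(x)=0$. Then $\delta^+(G)\ge r$. Let $H$ be the subgraph given by Lemma \ref{cheapsub}, so that $\delta^+(H)\ge\eps^2d$. In $H$, property (i) implies (ii), because $1/\eps\le\eps L$. It remains to find a path from $x$ in $H$ with properties (i) and (iii).

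Suppose first that $k\le\log\Delta$. Then $\delta^+(H)\ge\eps^2U=\eps^2Kk>Lk$. We can greedily find a path from $x$ with $Lk$ arcs. It satisfies (i), and it satisfies (iii) since $Lk\le U$.

Now suppose that $k>\log\Delta$, so $U=K\log\Delta$. Call an arc \emph{long} if its length is at least $k$, and \emph{short} otherwise. At each vertex $u$ of $H$, keep only the out-arcs of the more numerous kind, breaking ties arbitrarily, and call $u$ long or short accordingly. The set $A_u$ of heads of the kept arcs has size at least $\eps^2d/2$.

Apply Lemma \ref{part} to the sets $A_u$ together with the out-neighbourhoods of $D$, taking
\[
s=\frac{\eps^2d}2,\qquad\gamma=\frac12,\qquad t=\Big\lfloor\frac{\eps^2d}{192\log\Delta}\Big\rfloor .
\]
As $d\ge K\log\Delta$, we have $t\ge L+1$ and $t\ge\eps^2d/(384\log\Delta)$. In the resulting colouring, each $A_u$ contains every colour. Moreover, the number of vertices with one of the colours $1,\dots,L+1$ in any out-neighbourhood of $D$ is at most
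\[
(L+1)\frac{3d}{2t}\le\frac{576(L+1)}{\eps^2}\log\Delta\le U .
\]

We build $Q$ from $x$ along kept arcs, in phases $j=1,\dots,L$. Phase $j$ begins with a step to a vertex of colour $j$. It continues with steps to unvisited vertices of colour $j$, for as long as the current vertex is short and such a step exists. After phase $L$ we take one more step, to a vertex of colour $L+1$. No arc of $G$ enters $x$, so $Q$ is a path, and it satisfies (iii).

Let $u$ be the last vertex of phase $j$. If $u$ is long, then the next arc of $Q$ has length at least $k$. If $u$ is short, then it has a short arc to an earlier vertex of phase $j$. This arc closes a cycle, so the subpath of $Q$ on the vertices of phase $j$ has length at least $(2k-1)-(k-1)=k$. Different phases account for different arcs in this way, which proves (i).
\end{proof}

We choose the prices by the method of multiplicative weights. Put $\eta=\eps/U$ and $\tau=2\eta^{-1}\log N$. By \eqref{U}, we have $1\le\tau\le\eps^2d/2$. For a path $P$ define
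\[
S(P)=\{v:a_P(v)>0\},\qquad\Phi(P)=N+\sum_{v\in V(D)}\big(e^{\eta a_P(v)}-1\big).
\]
Starting from the prescribed vertex, we grow a path while maintaining
\begin{equation}\label{inv}
\log\Phi(P)\le\log N+\frac{|S(P)|}N+(1+7\eps)\,\eta\,\frac{w(P)}k .
\end{equation}
This holds when $P$ is a single vertex, since then $\Phi(P)\le N+|S(P)|$.

Suppose that $P$ satisfies \eqref{inv} and $w(P)<(1-9\eps)kd$. We show that $P$ can be extended to a longer path satisfying \eqref{inv}. Write $a=a_P$, $S=S(P)$, $\Phi=\Phi(P)$, $a^*=\max_va(v)$ and $r=r(P)=d-a^*$.

The path $P$ has at most $kd$ vertices, each of in-degree at most $\Delta$. Hence $|S|\le N$. Since $e^{\eta a^*}\le\Phi$ and $\log N+1\le\eta\tau$, inequality \eqref{inv} gives
\[
a^*\le\tau+(1+7\eps)(1-9\eps)d\le(1-\eps)d .
\]
Thus $r\ge\eps d$.

For $v\in S$ put $p(v)=e^{\eta a(v)}/\Phi$. As $\Phi=N-|S|+\sum_{v\in S}e^{\eta a(v)}$, these numbers sum to at most $1$. For $y\notin V(P)$ define
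\[
z_0(y)=\sum_{v\in S\cap N^-(y)}p(v).
\]
If $v\in S$ and $a^*-a(v)>\tau$, then $p(v)\le e^{-\eta\tau}=N^{-2}$. Using $|S|\le N$ and $d\le N$, the total price is
\[
\sum_{v\in S}p(v)(d-a(v))\le r+\sum_{v\in S}p(v)(a^*-a(v))\le r+\tau+1\le(1+\eps)r .
\]
We may therefore apply Claim \ref{piece} with $z=z_0/(1+\eps)$. Let $Q$ be the resulting path, and let $P'$ be $P$ followed by $Q$.

Put $b(v)=a_{P'}(v)-a(v)$. By (iii) we have $\eta b(v)\le\eps$, so $e^{\eta b(v)}-1\le(1+\eps)\eta b(v)\le1$. Also $\sum_{v\in S}p(v)b(v)=z_0(Q)$. Consequently
\begin{align*}
\Phi(P')-\Phi&=\sum_{v\in S}e^{\eta a(v)}\big(e^{\eta b(v)}-1\big)+\sum_{v\notin S}\big(e^{\eta b(v)}-1\big)\\
&\le(1+\eps)\,\eta\,\Phi\,z_0(Q)+|S(P')|-|S| .
\end{align*}
Dividing by $\Phi\ge N$ and using (ii), we obtain
\[
\log\Phi(P')-\log\Phi\le(1+\eps)^2(1+4\eps)\,\eta\,\frac{w(Q)}k+\frac{|S(P')|-|S|}N .
\]
As $(1+\eps)^2(1+4\eps)\le1+7\eps$, the path $P'$ satisfies \eqref{inv}. It is longer than $P$ by (i). The process therefore reaches a path of length at least $(1-9\eps)kd$, which proves Lemma \ref{key}. \qed

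\section{Concluding remarks}\label{sec:remarks}

By Theorem \ref{main}, a digraph of large minimum out-degree $d$ that violates Conjecture \ref{conj} by a constant factor must have $e^{\Omega(\sqrt d)}$ disjoint cycles. Our method cannot remove this case, because it grows a path forwards from an arbitrary vertex. In the digraph of Proposition \ref{tree}, a path from the root has at most $d+g-1$ vertices. That digraph does have a path with at least $gd$ vertices, which starts at a leaf and climbs the tree, making a detour through a new leaf at each level. A proof of the conjecture has to find paths of this second kind as well.

Two quantitative questions remain about cycles. Can $\sqrt d$ in Theorem \ref{main} be replaced by $d$, uniformly in the girth? Proposition \ref{tree} rules out any exponent of larger order than $d\log d$. Can the restriction on $g$ in Theorem \ref{indeg} be dropped when the in-degrees are polynomial in $d$? In our proof it comes only from the number of out-neighbourhoods that the path meets.

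\end{document}
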